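\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{prob}{Problem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{Normal billiard trajectories in smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A billiard trajectory in a smooth convex body in $\mathbb R^d$ is called normal if it is orthogonal to the boundary at both ends. For a body of diameter $D$ and width $w$, and for $n$ a power of two, we find at least $n(D-w)/(8D)$ normal trajectories with $n$ segments and pairwise different lengths. In every smooth convex body the number of normal trajectories with at most $X$ segments is not $O(X)$. We also show that every odd $n\ge 3$ is the least period of some billiard trajectory.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology. Throughout, $T\subset\mathbb R^d$, $d\ge 2$, is a convex body with $C^\infty$ boundary $M$, whose curvature is allowed to vanish. Its diameter is $D$ and its minimal width is $w$. The equality $w=D$ means that $T$ has constant width.

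\begin{defn}
\emph{A billiard trajectory} is a sequence of points $x_i\in M$ such that $x_i\ne x_{i+1}$, the segments $x_ix_{i+1}$ are transversal to $M$, and consecutive segments obey the law of reflection. Its \emph{length} is the sum of the Euclidean lengths of its segments.
\end{defn}

\begin{defn}
A billiard trajectory $(x_0,\ldots,x_n)$ is \emph{normal} if it is orthogonal to $M$ at $x_0$ and at $x_n$. For $n=1$ it is called \emph{a double normal}.
\end{defn}

A ball that follows a normal trajectory retraces it back and forth. Thus a normal trajectory with $n$ segments gives a periodic trajectory of period $2n$; such trajectories are also known as brake orbits. We identify two normal trajectories if they give the same periodic motion, so repetitions are not counted as new.

Birkhoff~\cite{bir} proved that in the plane every $n\ge 2$ is the least period of a trajectory, and found two trajectories for each rotation number. In higher dimensions Kuiper~\cite{kui} found $d$ double normals, and an ellipsoid with distinct axes has no more.

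For longer periods the subject was opened by Babenko~\cite{bab} and by Farber and Tabachnikov~\cite{ft1,ft2,far}. For an odd prime period $p$ and $d\ge 3$, Karasev~\cite{kar} obtained $(d-2)(p-1)+2$ trajectories; see~\cite{bhtz} for a survey and a Finsler version. For a composite period these methods do not distinguish new trajectories from repetitions. As is pointed out in~\cite{ft1}, a trajectory of period $9$ found in this way could be a triangle run three times.

Mazzucchelli~\cite{maz} proved that, in a body of positive curvature, for each prime $p$ there are infinitely many distinct trajectories whose periods are powers of $p$. His theorem gives no growth rate and does not produce any prescribed period.

The numerical bounds above are read off from the topology of a configuration space. For normal trajectories that space is homotopy equivalent to $S^{d-1}$ for every $n$, so its topology gives no reason for anything beyond repeated double normals to exist. In the plane one can use rotation or linking numbers instead; see~\cite{witt} for a recent result on trajectories linked with double normals. These tools are not available for $d\ge 3$. This leaves the following questions.

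\begin{prob}
Must a smooth convex body in $\mathbb R^d$ have normal trajectories other than repeated double normals, and how many? Which integers must occur as least periods?
\end{prob}

Our main result concerns the first question. It needs no genericity assumption, and its constant does not depend on the dimension.

\begin{thm}
\label{main}
Let $n$ be even and let $2^j$ be the largest power of two dividing $n$. For every $c$ with
$$
nD-2^j(D-w)\le c\le nD
$$
there is a normal trajectory with $n$ segments whose length lies in $[c-8D,c]$. In particular, the normal trajectories with $n$ segments have at least $2^j(D-w)/(8D)$ different lengths.
\end{thm}

For $n=2^j$ this says that the lengths fill the whole interval $[nw,nD]$, with gaps of at most $8D$. Let $N(X)$ be the number, possibly infinite, of distinct normal trajectories with at most $X$ segments.

\begin{thm}
\label{growth}
For every smooth convex body $T$ the following statements hold.
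\begin{enumerate}
\item $N(X)\ge X(D-w)/(16D)$ for $X\ge 2$, and $\limsup_{X\to\infty} N(X)/X=\infty$.
\item If $w<D$, then every open interval in $[w,D]$ contains the mean segment lengths of normal trajectories of arbitrarily large least period.
\item All normal trajectories are repeated double normals if and only if $T$ has constant width.
\end{enumerate}
\end{thm}

For the second question we settle the odd case.

\begin{thm}
\label{odd}
For every odd $n\ge 3$, each inscribed $n$-gon of maximal perimeter is a billiard trajectory of least period exactly $n$.
\end{thm}

These results fall short of a full analogue of Birkhoff's theorem. We do not prove that every even number is a least period, and we do not improve the bound of~\cite{kar} for a prime period.

The proof of Theorem~\ref{main} combines Smith theory with a uniform bound on the lifetime of homology classes. This scheme is due to Shelukhin~\cite{she}, who used it for the Hofer--Zehnder conjecture. Doubling, reflection and a uniform filling estimate also appear in the recent work~\cite{oai} on closed geodesics. Our filling moves a single defect along a polygonal line, an idea that goes back to Bangert~\cite{ban,bk} and was adapted to billiards in~\cite{maz}. For reversible Lagrangian systems, infinitely many brake orbits were found by Lu~\cite{lu}. None of these results is used below.

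\section{Equivariant cohomology of involutions}

All homology and cohomology groups have coefficients in $Z_2$. We write $G$ for the group of order two, $H_G^*$ for Borel cohomology, and $Z^G$ for the fixed point set of a $G$-space $Z$. We need the following form of Smith's theorem (see~\cite{bre}). The proof is included because our manifolds are not compact.

\begin{lem}
\label{smith}
Let $G$ act smoothly on a finite-dimensional manifold $Z$, and let $V\subseteq Z$ be open and invariant. If $H_*(Z,V)=0$, then $H_*(Z^G,V^G)=0$.
\end{lem}

\begin{proof}
The inclusion $V\to Z$ is an isomorphism in cohomology. By the spectral sequence of the Borel fibration it is also an isomorphism in $H_G^*$.

Excise an invariant tubular neighborhood of $Z^G$. This identifies $H_G^k(Z,Z^G)$ with the cohomology, relative to the boundary, of the quotient of a manifold by a free action. Hence this group vanishes for $k>\dim Z$, and the same holds for $V$. It follows that $H_G^k(Z^G)\to H_G^k(V^G)$ is an isomorphism for large $k$.

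The action on the fixed sets is trivial. So the last map is the direct sum of the restrictions $H^i(Z^G)\to H^i(V^G)$ over $i\le k$, and each of them is an isomorphism.
\end{proof}

\section{Critical points of the length function}

Put
$$
Y_n=\{(x_0,\ldots,x_n)\in M^{n+1} : x_i\ne x_{i+1}\ \text{for}\ 0\le i<n\}.
$$
For $x\in Y_n$ and $0\le i<n$ let $\ell_i=|x_{i+1}-x_i|$ and $u_i=(x_{i+1}-x_i)/\ell_i$. Set $u_{-1}=u_n=0$ and
$$
L(x)=\sum_{i=0}^{n-1}\ell_i,\qquad Y_n^c=\{x\in Y_n : L(x)>c\}.
$$
Let $P_y$ be the orthogonal projection onto the tangent space of $M$ at $y$. The $i$-th component of the gradient of $L$ is
\begin{equation}
\label{grad}
(\nabla L)_i=P_{x_i}(u_{i-1}-u_i).
\end{equation}

The manifold $Y_n$ is not compact. The next two lemmas show that this does no harm.

\begin{lem}
\label{ps}
Every sequence in $Y_n$ along which $\nabla L\to 0$ has a subsequence converging in $Y_n$. The critical points of $L$ are exactly the normal trajectories with $n$ segments.
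\end{lem}

\begin{proof}
Pass to a subsequence along which all the vertices and all the unit vectors converge, and denote the limits by $x_i$ and $u_i$. By~\eqref{grad} we have $P_{x_i}(u_{i-1}-u_i)=0$ for $0\le i\le n$.

If $x_i=x_{i+1}$, then $u_i$ is a limit of directions of short chords, so it is tangent to $M$ at this point. Suppose that $x_i\ne x_{i+1}$ and that $u_i$ is tangent to $M$ at one of these two points. Then the other point lies in the same supporting hyperplane, so $u_i$ is tangent there too. In either case $u_i$ is tangent at both ends or at neither.

Assume that some $u_i$ is tangent. If $i<n-1$, then $P_{x_{i+1}}u_{i+1}=u_i$ has length one. Hence $u_{i+1}=u_i$, and $u_{i+1}$ is tangent as well. By induction $u_{n-1}$ is tangent at $x_n$, which contradicts $P_{x_n}u_{n-1}=0$. So no $u_i$ is tangent, and in particular the limit lies in $Y_n$.

Applied to a constant sequence, this shows that the segments of a critical point are transversal to $M$. At an inner vertex the unit vectors $u_{i-1}$ and $u_i$ have equal tangential parts, while the first points outward and the second inward. This is the law of reflection. At the two ends~\eqref{grad} expresses orthogonality. The converse is clear from~\eqref{grad}.
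\end{proof}

\begin{lem}
\label{deform}
If $[a,b]$ contains no critical value of $L$, then the inclusion $Y_n^b\to Y_n^a$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Since $M$ is smooth and compact, there is a constant $C$ such that $|P_{x_k}u_i-u_i|\le C\ell_i$ for $k=i,i+1$. Along the flow $\dot x=\nabla L$ we therefore have
\begin{align*}
\dot\ell_i&=\langle P_{x_{i+1}}u_i,\,u_i-u_{i+1}\rangle+\langle P_{x_i}u_i,\,u_i-u_{i-1}\rangle\\
&\ge 2-\langle u_i,u_{i+1}\rangle-\langle u_i,u_{i-1}\rangle-4C\ell_i\ \ge\ -4C\ell_i.
\end{align*}
No segment collapses in finite time, so the flow is defined on $Y_n$ for all positive times.

By Lemma~\ref{ps} there is $\delta>0$ such that $|\nabla L|\ge\delta$ wherever $a\le L\le b$. The flow preserves $Y_n^a$ and $Y_n^b$, and in time $(b-a)/\delta^2$ it carries the former into the latter. This gives a homotopy inverse.
\end{proof}

\section{The configuration space}

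We prove two facts about the groups $H_*(Y_n,Y_n^c)$. They are nonzero over a long range of levels $c$, but each individual class survives only over a bounded range.

\begin{thm}
\label{nonzero}
Let $n=2^jq$ with integers $j\ge 0$ and $q\ge 1$. If $c\ge nD-2^j(D-w)$, then $H_*(Y_n,Y_n^c)\ne 0$.
\end{thm}

\begin{proof}
First let $j=0$. Consider the map $u_0:Y_q\to S^{d-1}$, the direction of the first segment. Fix an interior point of $T$. For $v\in S^{d-1}$ let $s(v)\in Y_q$ run back and forth along the chord through this point, starting in the direction $v$. Then $u_0\circ s$ is the identity.

Choose a direction $v_0$ in which the width of $T$ equals $w$. If $u_0(x)=v_0$, then $\ell_0\le w$, and so $L(x)\le (q-1)D+w\le c$. Thus $u_0$ omits $v_0$ on $Y_q^c$, and it induces the zero map on $H_{d-1}(Y_q^c)$. It follows that $s_*[S^{d-1}]$ does not come from $Y_q^c$. Hence $H_{d-1}(Y_q,Y_q^c)\ne 0$.

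Now let $G$ act on $Y_{2n}$ by reversing the order of the vertices. The fixed points are the sequences $(x_0,\ldots,x_{n-1},x_n,x_{n-1},\ldots,x_0)$. They form a copy of $Y_n$ on which the length is doubled, so the fixed part of the pair $(Y_{2n},Y_{2n}^{2c})$ is $(Y_n,Y_n^c)$. By Lemma~\ref{smith}, if $H_*(Y_n,Y_n^c)\ne 0$, then $H_*(Y_{2n},Y_{2n}^{2c})\ne 0$. Induction on $j$ completes the proof.
\end{proof}

To fill cycles we need a canonical way of moving a vertex. Identify $M$ with a round sphere by radial projection from an interior point. For $z\in M$, stereographic projection from $z$ makes $M\setminus\{z\}$ an affine space. Any two points $y,y'\in M\setminus\{z\}$ are then joined by a straight path in $M\setminus\{z\}$, which depends continuously on $(z,y,y')$. When we move a vertex \emph{avoiding $z$}, we use this path.

Let $n\ge 2$ and $x\in Y_n$. For $0\le k\le n-2$ and $y\in M\setminus\{x_k\}$ put
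$$
\sigma_k(x,y)=(x_0,\ldots,x_k,\,y,\,x_k,\,x_{k+1},\ldots,x_{n-2})\in Y_n.
$$
In words, we drop the last two segments and insert \emph{a spike} $x_k\,y\,x_k$. Each dropped segment has length at most $D$, so
\begin{equation}
\label{spikelen}
L(\sigma_k(x,y))\ge L(x)-2D+2|x_k-y|.
\end{equation}

\begin{lem}
\label{spike}
Fix $0\le k\le n-2$ and $y\in M$. The inclusion of $\{x\in Y_n : x_k\ne y\}$ into $Y_n$ is homotopic to the map $x\mapsto\sigma_k(x,y)$. The homotopy does not move $x_0$, and along the track of $x$ the length is at least $L(x)-2D$.
\end{lem}

\begin{proof}
First move $x_n$ to $x_{n-2}$, avoiding $x_{n-1}$. This changes only the last segment and ends at $\sigma_{n-2}(x,x_{n-1})$.

For $1\le i\le n-2$ we have the identity
$$
\sigma_i(x,x_{i-1})=\sigma_{i-1}(x,x_i),
$$
since both sides read $(\ldots,x_{i-1},x_i,x_{i-1},x_i,\ldots)$. So a spike based at $x_i$ becomes a spike based at $x_{i-1}$ when we move its tip to $x_{i-1}$, avoiding $x_i$. Do this for $i=n-2,\ldots,k+1$ in turn. Finally move the tip to $y$, avoiding $x_k$.

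All these moves are continuous in $x$, and the length bound follows from~\eqref{spikelen}.
\end{proof}

\begin{thm}
\label{fill}
If $n$ is even and $c\le nD$, then the natural map
$$
H_*(Y_n,Y_n^c)\to H_*(Y_n,Y_n^{c-8D})
$$
is zero.
\end{thm}

\begin{proof}
Choose $A,B\in M$ with $|A-B|=D$, and cover $Y_n$ by the open sets $U_A=\{x_0\ne A\}$ and $U_B=\{x_0\ne B\}$.

We first deform $U_A$. Lemma~\ref{spike} with $k=0$ and $y=A$ takes $x$ to
$$
(x_0,A,x_0,x_1,\ldots,x_{n-2}),
$$
whose length is at least $L(x)-2D$. Then apply the lemma $n/2-1$ more times, with $k=1$ and $y=B$. Each application drops two segments and inserts the spike $A\,B\,A$. By~\eqref{spikelen}, the length at the end of each of these applications is not less than at its beginning. During an application it falls by at most $2D$. The process ends at
$$
(x_0,A,B,A,\ldots,B,A,x_0),
$$
whose length is at least $(n-2)D$.

We have obtained a homotopy that fixes $x_0$, keeps the length at least $L(x)-4D$ at all times, and ends in the set $\{L\ge (n-2)D\}$. Since it fixes $x_0$, it preserves both $U_A$ and $U_A\cap U_B$. Exchanging $A$ and $B$ gives a similar homotopy of $U_B$.

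For an open set $U\subseteq Y_n$ write $h^a(U)=H_*(U,U\cap Y_n^a)$. Let $U$ be one of $U_A$, $U_B$, $U_A\cap U_B$, and let $a\le nD$. Our homotopy deforms the inclusion of pairs
$$
(U,U\cap Y_n^a)\to (U,U\cap Y_n^{a-4D})
$$
to a map with image in $U\cap Y_n^{a-4D}$. Hence $h^a(U)\to h^{a-4D}(U)$ is zero.

Now use the Mayer--Vietoris sequence
$$
h^a(U_A)\oplus h^a(U_B)\to h^a(Y_n)\xrightarrow{\ \partial\ } h^a(U_A\cap U_B),
$$
which is natural in $a$. Let $\alpha\in h^c(Y_n)$, and let $\alpha'$ be its image in $h^{c-4D}(Y_n)$. The class $\partial\alpha'$ is the image of $\partial\alpha$, so it is zero. Therefore $\alpha'$ comes from $h^{c-4D}(U_A)\oplus h^{c-4D}(U_B)$, and this group maps to zero at the level $c-8D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that no normal trajectory with $n$ segments has length in $[c-8D,c]$. By Lemmas~\ref{ps} and~\ref{deform}, the map
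$$
H_*(Y_n,Y_n^c)\to H_*(Y_n,Y_n^{c-8D})
$$
is an isomorphism. It is zero by Theorem~\ref{fill}, while its domain is nonzero by Theorem~\ref{nonzero}. This is a contradiction.

Thus the intervals $[\lambda,\lambda+8D]$, with $\lambda$ running over the lengths of normal trajectories with $n$ segments, cover an interval of length $2^j(D-w)$. This gives the bound on the number of lengths. \qed

\section{Proofs of Theorems~\ref{growth} and~\ref{odd}}

A line that meets $M$ transversally meets it in exactly two points. So two consecutive vertices determine a billiard trajectory in both directions.

\begin{lem}
\label{parity}
If a periodic trajectory satisfies $x_{i-1}=x_{i+1}$ for some $i$, then its least period is an even number $2m$, and $(x_i,\ldots,x_{i+m})$ is a normal trajectory.
\end{lem}

\begin{proof}
The trajectories $k\mapsto x_{i+k}$ and $k\mapsto x_{i-k}$ agree for $k=0,1$, hence for all $k$. A period $2m+1$ would give $x_{i+m}=x_{i-m}=x_{i+m+1}$, which is impossible. If the least period is $2m$, then $x_{i+m+1}=x_{i-m+1}=x_{i+m-1}$. So the trajectory is orthogonal to $M$ at both $x_i$ and $x_{i+m}$.
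\end{proof}

In particular, a normal trajectory with $n$ segments and least period $2m$ is a repetition of a normal trajectory with $m$ segments, and $m$ divides $n$.

\begin{proof}[Proof of Theorem~\ref{growth}]
Suppose first that $w=D$. Any two parallel supporting hyperplanes are at distance $D$, and their points of contact are at distance at most $D$. So the chord joining these points is orthogonal to both hyperplanes. Hence every normal to $M$ is a double normal, $N(1)=\infty$, and every normal trajectory is a repeated double normal. This proves (1) in this case and one direction of (3).

From now on let $\Delta=D-w>0$. Define \emph{the deficit} of a normal trajectory with $n$ segments as $\mu=D-L/n$. It does not change under repetition, so trajectories with different deficits are distinct. The first bound in (1) follows from Theorem~\ref{main}, applied to the largest power of two not exceeding $X$.

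To prove (2), fix an integer $k\ge 0$. The mean segment lengths of the normal trajectories with $2^k$ segments form a set that is compact by Lemma~\ref{ps} and has measure zero by Sard's theorem. So the given interval contains an open subinterval disjoint from this set. For large $j$, Theorem~\ref{main} gives a normal trajectory with $2^j$ segments whose mean segment length lies in this subinterval. Its least period is a power of two, and it cannot divide $2^{k+1}$. This proves (2), and with it the other direction of (3).

It remains to show that $N(X)/X$ is unbounded. Assume that $N(X)\le CX$ for all $X\ge 1$. Put $\kappa=\Delta/(16D)$, and choose $j_0\ge 1$ with $2^{j_0}\Delta\ge 8D$.

Let $j\ge j_0$ and $i\ge 2$, let $q$ be a prime in $(2^{i-1},2^i]$, and put $n=2^jq$. For every $t\in[2^{j-1}\Delta,2^j\Delta]$, Theorem~\ref{main} gives a normal trajectory with $n$ segments and $n\mu\in[t,t+8D]$. So there are at least $\kappa 2^j$ distinct normal trajectories with $n$ segments and with deficits in
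$$
I_i=[2^{-i-1}\Delta,\ 2^{-i+2}\Delta].
$$

Call the pair $(i,j)$ \emph{crowded} if at least $\kappa 2^{j-1}$ distinct normal trajectories with $2^j$ segments have deficits in $I_i$. Each number lies in at most four of the intervals $I_i$, and $N(2^j)\le C2^j$. Hence for each $j$ at most $K=\lceil 8C/\kappa\rceil$ indices $i$ give a crowded pair.

If $(i,j)$ is not crowded, then at least $\kappa 2^{j-1}$ of the trajectories found for $n=2^jq$ are not repetitions of trajectories with $2^j$ segments. The odd part of their least period equals $q$, so different primes give different trajectories. By Chebyshev's estimate, the interval $(2^{i-1},2^i]$ contains at least $\gamma 2^i/i$ primes, where $\gamma>0$ is an absolute constant. Therefore, for integers $R\ge 2$ and $J\ge R+j_0$,
\begin{equation}
\label{count}
C\ \ge\ \frac{N(2^J)}{2^J}\ \ge\ \frac{\gamma\kappa}{2}\left(\sum_{i=2}^R\frac1i-E(J)\right),
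\end{equation}
where $E(J)$ is the sum of $1/i$ over those $2\le i\le R$ for which $(i,J-i)$ is crowded.

Put $J_0=R+j_0$ and sum $E(J)$ over $J_0<J\le 2J_0$. Only pairs with second entry at most $2J_0$ occur, each at most once. So the sum is at most $2J_0\sum_{i=1}^K 1/i$, and $E(J)\le 2\sum_{i=1}^K 1/i$ for one of these $J$. This bound does not depend on $R$, which contradicts~\eqref{count} when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $(x_0,\ldots,x_{n-1})$ maximize the perimeter on the compact space $M^n$, with indices taken modulo $n$. No vertex $x_i$ lies on the segment $[x_{i-1},x_{i+1}]$. Otherwise, replacing it by a point of $M$ outside this segment would increase the perimeter. Hence consecutive vertices are distinct, and $u_{i-1}\ne u_i$.

At a maximum the nonzero vector $u_{i-1}-u_i$ is normal to $M$ at $x_i$. So $u_i$ is the mirror image of $u_{i-1}$, and both are transversal to $M$. Thus every maximizer is a billiard trajectory of period $n$. Since $n$ is odd, Lemma~\ref{parity} shows that no maximizer has $x_{i-1}=x_{i+1}$ for any $i$.

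Suppose that a maximizer has least period $q<n$. Then $q$ divides $n$, $q\ge 3$, and $n-q$ is even. We may assume that $x_0x_1$ is a longest side. Consider the $n$-gon
$$
(x_0,x_1,\ \ldots,\ x_0,x_1,\ x_2,\ldots,x_{q-1}),
$$
in which the pair $x_0,x_1$ is written $1+(n-q)/2$ times. It is obtained from the original $n$-gon by replacing $n-q$ sides with copies of the longest side. So it is also a maximizer. But it begins with $x_0,x_1,x_0$, which we have just excluded.
\end{proof}

\section{Conclusion}

The bound in Theorem~\ref{main} has to involve $D-w$, because in a body of constant width all normal trajectories with $n$ segments have the same length.

The factor $2^j$ comes from the method. Theorem~\ref{nonzero} gains a factor of two from each involution with fixed points, while for odd $n$ the reversal acts on $Y_n$ freely. It seems likely that Theorem~\ref{main} remains true with $n$ in place of $2^j$, possibly with a larger constant. Restricting to prime $n$, this would give at least a constant multiple of $X^2/\log X$ normal trajectories with at most $X$ segments.

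The argument for Theorem~\ref{odd} fails for even $n$, where the longest inscribed $n$-gon is a repeated diameter. We do not know whether every smooth convex body in $\mathbb R^d$, $d\ge 3$, has a trajectory of least period $6$.

\end{document}
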